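# Birational solutions to the set-theoretical $n$-simplex equation without lower-dimensional factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The birational 4-simplex maps of Konstantinou-Rizos extend tetrahedron maps, and each contains the original tetrahedron map as an autonomous part. We give a method for coupling copies of a tetrahedron map, one for each triple of arguments, into a parametric $n$-simplex map for any $n\ge4$. For the Darboux matrix of the nonlinear Schrödinger (NLS) equation, the method yields $n$-simplex maps over an arbitrary associative ring, each equivalent to its Lax equation. Over complex matrices we obtain a family of birational maps and determine exactly which of them have no lower-dimensional factor. For every $n\geq 4$ there are infinitely many inequivalent, non-linearisable maps of this kind. The known parametric NLS type 4-simplex map is a restriction of such a map.

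**Mathematics Subject Classification 2020:** 16T25, 35Q55, 14E07.

**Keywords:** $n$-simplex equation, parametric 4-simplex maps, Lax representation, NLS type maps, Rota–Baxter operators.

## 1 Introduction

The $n$-simplex equations [1] continue the sequence that begins with the Yang–Baxter equation ($n=2$) and Zamolodchikov's tetrahedron equation ($n=3$). Their set-theoretical solutions are called $n$-simplex maps. For $n\ge4$ there are linear solutions [2, 3], solutions built from lower simplex equations [4], and solutions built from polygon equations [5, 6].

Konstantinou-Rizos [7] obtained birational 4-simplex maps from the local tetrahedron equation, including a parametric map of NLS type. The scheme was generalised in [8], and $3\times3$ Lax matrices with free entries were studied in [9]. All maps in these papers have autonomous parts. Each copies some input coordinate to an output, and in [7] the underlying tetrahedron map evolves on its own. Likewise, Kashaev and Sergeev point out that their 4-simplex solutions describe non-interacting three-dimensional models [5].

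In this paper we construct nonlinear birational $n$-simplex maps with no autonomous part in any coordinates. We call such maps *simple* (Definition 2.1). We know of no earlier non-linearisable example with $n\ge4$. The results are as follows.

1. A tetrahedron map with a gauge symmetry and conserved charges, together with a Rota–Baxter operator, gives a parametric $n$-simplex map for every $n\ge4$ (Theorem 3.4).
2. In the NLS case this works over any ring, and the map is the unique solution of a block Lax equation (Theorem 4.2). This provides higher, block, Grassmann and noncommutative extensions of the kind proposed in [7, Section 5].
3. Over complex matrices we obtain birational maps indexed by an integer matrix, with an exact criterion for simplicity (Theorems 5.2 and 5.4). Infinitely many of the simple maps are inequivalent (Corollary 5.5). For $n=4$ they contain the parametric map of [7] as a restriction (Proposition 5.1).

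Several ingredients are known. Uncoupled products of lower simplex solutions are classical; see [10, 11]. The gauge freedom of the local Yang–Baxter equation appears in Korepanov's work [12]. The NLS tetrahedron map and the six-factorisation argument come from [13, 14]. Our coupling is modelled on Drinfeld–Reshetikhin twists of Yang–Baxter solutions [15] and their set-theoretical form, which uses guitar maps (see [16]). Rota–Baxter operators on groups were introduced in [17]. The new step is to twist different copies of a tetrahedron map against one another, and to show that this can remove all factors.

### 1.1 Organisation of the paper

Section 2 contains the definitions. Section 3 presents the method, and Section 4 applies it to the NLS Darboux matrix. Section 5 treats the birational family. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Notation

- We write $[n]=\{1,\dots,n\}$. Groups act on the right. Rings are associative and unital.
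- For a pair $x=(x_1,x_2)$ of ring elements we put $X=1+x_1x_2$ and $\tilde X=1+x_2x_1$, and similarly for other letters. We have $Xx_1=x_1\tilde X$ and $x_2X=\tilde Xx_2$. If $X$ is invertible, then $\tilde X^{-1}=1-x_2X^{-1}x_1$.
- Identities between partially defined maps are understood at points where both sides are defined.

### 2.2 The $n$-simplex equation and the local $(n-1)$-simplex equation

Let $S:\mathcal X^n\to\mathcal X^n$. Take one variable $\mathbf x_{ab}=\mathbf x_{ba}\in\mathcal X$ for each pair $\{a,b\}\subset[n+1]$. Let $S_a$ act as $S$ on the variables $\mathbf x_{ab}$, $b\ne a$, listed by increasing $b$, and trivially on the others. Then $S$ is an *$n$-simplex map* if

$$S_1\circ S_2\circ\dots\circ S_{n+1}=S_{n+1}\circ\dots\circ S_2\circ S_1.\tag{1}$$

In the *parametric* case each variable carries its own parameter, which the maps do not change. For $n=4$, numbering the pairs lexicographically gives the usual operators $S^{1234},S^{1567},S^{2589},S^{368,10},S^{479,10}$.

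Let $\mathrm K(\mathbf x;\alpha)$ be an $(n-1)\times(n-1)$ block matrix. Take a direct sum of copies $E_{ij}$ of a free module, one for each pair $\{i,j\}\subset[n]$. Let $\mathrm K_i$ act as $\mathrm K$ on $\bigoplus_{j\ne i}E_{ij}$, ordered by $j$, and as the identity on the other summands. The *local $(n-1)$-simplex equation* is

$$\mathrm K_1(\mathbf u_1;\alpha_1)\cdots \mathrm K_n(\mathbf u_n;\alpha_n)=\mathrm K_n(\mathbf x_n;\alpha_n)\cdots \mathrm K_1(\mathbf x_1;\alpha_1).\tag{2}$$

It is a *Lax representation* of $S$ if it holds whenever $\mathbf u=S(\mathbf x)$.

### 2.3 Factors

**Definition 2.1.** Let $\mathcal X$ be an irreducible complex variety and $S$ a rational self-map of $\mathcal X^n$. A *factor* of $S$ consists of dominant rational maps $\pi_i:\mathcal X\to\mathcal Z_i$ and $\pi_i':\mathcal X\to\mathcal Z_i'$, and a rational map $s$, such that

$$(\pi_1'\times\dots\times\pi_n')\circ S=s\circ(\pi_1\times\dots\times\pi_n),\qquad \sum_i\dim\mathcal Z_i=\sum_i\dim\mathcal Z_i'.$$

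The common sum is the *dimension* of the factor. The map $S$ is *simple* if all its factors have dimension $0$ or $n\dim\mathcal X$. The maps $S$ and $s$ are *equivalent* if all $\pi_i,\pi_i'$ are birational.

This is a birational analogue of simplicity for Yang–Baxter solutions (see [18]). We allow $2n$ different projections and do not require $s$ to satisfy any equation. Thus simplicity excludes product decompositions, quotient solutions of intermediate dimension, and coordinates copied from an input to an output. The maps of [7, 8, 9] are not simple. Neither are the 4-simplex maps of [5], in which two of the outputs depend only on two of the inputs.

## 3 A method for constructing $n$-simplex maps

Throughout, $n\ge4$.

### 3.1 Covariant tetrahedron maps and layers

Let $G$ be a group and $\mathcal Y$ a set with an action of $G\times G$. Let $\chi=(\chi^+,\chi^-):\mathcal Y\to G\times G$ satisfy $\chi(y\cdot\gamma)=\gamma^{-1}\chi(y)\gamma$. We call $\chi^\pm$ *charges*.

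**Definition 3.1.** A tetrahedron map $T:(x,y,z)\mapsto(u,v,w)$ on $\mathcal Y$ is *covariant* if it commutes with all transformations

$$(x,y,z)\mapsto\big(x\cdot(g_1,g_2),\ y\cdot(g_1,g_3),\ z\cdot(g_2,g_3)\big)$$

and satisfies

$$\begin{aligned}\chi^+(u)\chi^+(v)&=\chi^+(y)\chi^+(x),\\ \chi^-(u)\chi^+(w)&=\chi^+(z)\chi^-(x),\\ \chi^-(v)\chi^-(w)&=\chi^-(z)\chi^-(y).\end{aligned}\tag{3}$$

Let $J$ be an ordered set with $n-1$ elements. Let $\mathcal X$ be the set of families $\mathbf x=(\mathbf x^{\{j,k\}})$ of elements of $\mathcal Y$, indexed by the pairs in $J$. Ordered sets of equal size are always identified by the increasing bijection. In particular, we identify $\Gamma=G^{n-2}$ with $G^{J\setminus\{j\}}$ for each $j\in J$.

The *$j$-th action* of $\gamma=(\gamma^k)_{k\ne j}\in\Gamma$ on $\mathcal X$ is defined as follows. It acts on $\mathbf x^{\{j,k\}}$ by $(\gamma^k,1)$ if $j<k$ and by $(1,\gamma^k)$ if $j>k$, and it fixes the other components. The *$j$-th charge* $\chi^j(\mathbf x)\in\Gamma$ has components

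$$\chi^{jk}(\mathbf x)=\chi^+(\mathbf x^{\{j,k\}})\quad(j<k),\qquad \chi^{jk}(\mathbf x)=\chi^-(\mathbf x^{\{j,k\}})\quad(j>k).$$

The $n-1$ actions commute. The $j$-th action conjugates $\chi^j$ and preserves the other charges.

In a tuple $(\mathbf x_1,\dots,\mathbf x_n)$ we use $J=[n]\setminus\{i\}$ for $\mathbf x_i$. For $i<j<k$, the *layer* $\{i,j,k\}$ is the triple

$$(x,y,z)=\big(\mathbf x_i^{\{j,k\}},\ \mathbf x_j^{\{i,k\}},\ \mathbf x_k^{\{i,j\}}\big).$$

Every component lies in exactly one layer. Let $\mathbf T:\mathcal X^n\to\mathcal X^n$ apply a covariant map $T$ to each layer.

**Proposition 3.2.** The map $\mathbf T$ is an $n$-simplex map. Moreover, for $i<j$:

(a) $\mathbf T$ commutes with the simultaneous $j$-th action on $\mathbf x_i$ and $i$-th action on $\mathbf x_j$ of any $\gamma\in\Gamma$;

(b) if $\mathbf u=\mathbf T(\mathbf x)$, then $\chi^j(\mathbf u_i)\chi^i(\mathbf u_j)=\chi^i(\mathbf x_j)\chi^j(\mathbf x_i)$.

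*Proof.* In (1), both $\mathbf T_a$ and $\mathbf T_b$ index the components of $\mathbf x_{ab}$ by pairs $\{c,d\}\subset[n+1]\setminus\{a,b\}$. Group the components by the set $\{a,b,c,d\}$. Each group has six components, and on them (1) is the tetrahedron equation for $T$. Statements (a) and (b) are Definition 3.1 applied to the layers containing $i$ and $j$. ∎

### 3.2 Formulation of the method

The map $\mathbf T$ is a direct product. To couple its layers we use a map $\beta:\Gamma\to\Gamma$ satisfying

$$\beta(h)\beta(g)=\beta\big(\beta(g)^{-1}h\,\beta(g)\,g\big).\tag{4}$$

This is the Rota–Baxter identity of [17], written for the opposite group. Every homomorphism from $\Gamma$ to its centre satisfies (4). So does the operator (cf. [19])

$$\beta(g_1,\dots,g_{n-2})=(1,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_{n-3}),\tag{5}$$

as follows by induction from $\beta(g)_{s+1}=\beta(g)_sg_s$.

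A *parameter* is a family $\alpha=(\alpha^j)_{j\in J}$ of central elements of $\Gamma$. The *weights* of a variable $\mathbf x$ with parameter $\alpha$ are

$$d^j(\mathbf x)=\alpha^j\beta\big(\chi^j(\mathbf x)\big)\in\Gamma .$$

Their components are denoted $d^{jk}(\mathbf x)$.

For $i\ne j$, let $F_{ij}$ be the bijection of $\mathcal X^n$ which applies the $i$-th action of $d^j(\mathbf x_i)$ to $\mathbf x_j$. If $\{i,j\}\ne\{k,l\}$, then $F_{ij}$ and $F_{kl}$ commute, because their actions commute and neither changes the weight used by the other. Define

$$S=F_-^{-1}\circ\mathbf T\circ F_+,\qquad F_+=\prod_{i<j}F_{ij},\qquad F_-=\prod_{i<j}F_{ji}.\tag{6}$$

**Lemma 3.3.** If $\mathbf u=S(\mathbf x)$ and $i<j$, then $d^j(\mathbf u_i)\,d^i(\mathbf u_j)=d^i(\mathbf x_j)\,d^j(\mathbf x_i)$.

*Proof.* Put $g=\chi^j(\mathbf x_i)$ and $h=\chi^i(\mathbf x_j)$, and let $g',h'$ be the corresponding charges of $\mathbf u$. Proposition 3.2(b), applied to $F_-\mathbf u=\mathbf T(F_+\mathbf x)$, gives

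$$\beta(h')^{-1}g'\beta(h')\,h'=\beta(g)^{-1}h\,\beta(g)\,g .$$

Applying $\beta$ and using (4), we get $\beta(g')\beta(h')=\beta(h)\beta(g)$. Now multiply by the central element $\alpha_i^j\alpha_j^i$. ∎

**Theorem 3.4.** For every covariant tetrahedron map $T$ and every solution $\beta$ of (4), the map (6) is a parametric $n$-simplex map.

*Proof.* A triple $t=\{a,b,c\}\subset[n+1]$ has three edges $ab,ac,bc$. By the $t$-action and $t$-weight of $\mathbf x_{ab}$ we mean its $c$-th action and $d^c(\mathbf x_{ab})$, and similarly for the other two edges. In all three cases the group is $G^{[n+1]\setminus t}$.

Given an ordering $(e_1,e_2,e_3)$ of the edges, with $t$-weights $d_1,d_2,d_3$, use the $t$-actions to define

$$\Phi_t:(\mathbf x_{e_1},\mathbf x_{e_2},\mathbf x_{e_3})\mapsto(\mathbf x_{e_1},\ \mathbf x_{e_2}\cdot d_1,\ \mathbf x_{e_3}\cdot d_2d_1).$$

This map is triangular, hence bijective. The maps for different triples commute, for the same reason as the $F_{ij}$. For a choice $o$ of orderings for all triples, put $\Phi_o=\prod_t\Phi_t$.

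Call $o$ *ready for $a$* if, in every triple $\{a,b,c\}$ with $b<c$, the edge $ac$ immediately follows $ab$. Let $o'$ be obtained by exchanging these two edges in every such triple. We claim that

$$\Phi_{o'}\circ S_a=\mathbf T_a\circ\Phi_o.\tag{7}$$

Fix $\mathbf x$ and $\mathbf u=S_a(\mathbf x)$, and let $F_\pm$ refer to $S_a$. Compare $\Phi_o(\mathbf x)$ with $F_+\mathbf x$, and $\Phi_{o'}(\mathbf u)$ with $F_-\mathbf u$. There are three kinds of triple.

- If $a\notin t$, then $S_a$ does not change the variables of $t$. The same additional group elements act in both comparisons, on variables which $\mathbf T_a$ does not involve.
- If $o$ orders $t$ as $(ab,ac,bc)$, the additional action is that of $d_2d_1$ on $\mathbf x_{bc}$. By Lemma 3.3 this element is the same in both comparisons. Again $\mathbf T_a$ does not involve $\mathbf x_{bc}$.
- If $o$ orders $t$ as $(bc,ab,ac)$, then $F_\pm$ is followed by the simultaneous action of the $t$-weight of $\mathbf x_{bc}=\mathbf u_{bc}$ on the edges $ab$ and $ac$. This action commutes with $\mathbf T_a$ by Proposition 3.2(a).

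Hence there is a transformation $R$, given by fixed group elements and commuting with $\mathbf T_a$, such that $\Phi_o(\mathbf x)=RF_+\mathbf x$ and $\Phi_{o'}(\mathbf u)=RF_-\mathbf u$. Since $F_-\mathbf u=\mathbf T_aF_+\mathbf x$, this proves (7).

Start with the lexicographic orderings $o_0$, and let $a<b<c$. Applying the operators in increasing or in decreasing order changes the ordering of this triple as follows:

$$(ab,ac,bc)\xrightarrow{a}(ac,ab,bc)\xrightarrow{b}(ac,bc,ab)\xrightarrow{c}(bc,ac,ab),$$

$$(ab,ac,bc)\xrightarrow{c}(ab,bc,ac)\xrightarrow{b}(bc,ab,ac)\xrightarrow{a}(bc,ac,ab).$$

At each step the orderings are ready for the next operator, and both sequences end at the same orderings $o_1$. By (7), each side of (1) for $S$ is obtained from the same side for $\mathbf T$ by composing with $\Phi_{o_1}^{-1}$ on the left and $\Phi_{o_0}$ on the right. Proposition 3.2 completes the proof. ∎

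## 4 NLS type $n$-simplex maps

### 4.1 The NLS tetrahedron map

Let $\mathcal A$ be a ring, $G=\mathcal A^\times$ and $\mathcal Y=\{x\in\mathcal A^2: X\in G\}$. The normalised NLS Darboux matrix and its inverse are

$$\mathrm N(x)=\begin{pmatrix}X&x_1\\x_2&1\end{pmatrix},\qquad \mathrm N(x)^{-1}=\begin{pmatrix}1&-x_1\\-x_2&\tilde X\end{pmatrix}.$$

Put

$$x\cdot(g,h)=(g^{-1}x_1h,\ h^{-1}x_2g),\qquad \chi^+(x)=X,\qquad\chi^-(x)=\tilde X^{-1}.$$

The action conjugates $\mathrm N(x)$ by $\operatorname{diag}(g,h)$. We write $\mathrm N_{ij}$ for $\mathrm N$ placed in rows and columns $i,j$ of an identity matrix. The following map is essentially that of [13, 14]. We include a proof because we need covariance over an arbitrary ring.

**Lemma 4.1.** The equation

$$\mathrm N_{12}(u)\mathrm N_{13}(v)\mathrm N_{23}(w)=\mathrm N_{23}(z)\mathrm N_{13}(y)\mathrm N_{12}(x)\tag{8}$$

is equivalent to

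$$\begin{aligned}u_1&=x_1-y_1z_2,& v_1&=y_1-u_1z_1,& w_1&=z_1-u_2v_1,\\ u_2&=x_2+w_1v_2,& v_2&=y_2+w_2x_2,& w_2&=z_2+y_2x_1.\end{aligned}\tag{9}$$

It defines a covariant tetrahedron map $T$ on $\mathcal Y$, whose domain is the set where $V$ is invertible.

*Proof.* Equation (8) reads

$$\begin{pmatrix}UV&Uv_1w_2+u_1W&Uv_1+u_1w_1\\u_2V&u_2v_1w_2+W&u_2v_1+w_1\\v_2&w_2&1\end{pmatrix}=\begin{pmatrix}YX&Yx_1&y_1\\Zx_2+z_1y_2X&Z+z_1y_2x_1&z_1\\z_2x_2+y_2X&z_2+y_2x_1&1\end{pmatrix}.$$

The entries $(3,2),(3,1),(2,3),(1,3),(1,2),(2,1)$, taken in this order, are equivalent to the equations for $w_2,v_2,w_1,v_1,u_1,u_2$ in (9). Given (9), both $(2,2)$ entries equal $1+z_1w_2$, and both $(1,1)$ entries equal $1+y_1v_2+u_1x_2$. The elements $u_1,w_2,v_1,v_2$ are polynomial in the inputs. Then $u_2=(x_2+z_1v_2)V^{-1}$, which also determines $w_1$.

Let $\mathrm P$ be the common value of the two sides. Computing the last column of $\mathrm P^{-1}$ in two ways gives

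$$(-v_1,\ -w_1\tilde V,\ \tilde W\tilde V)=(x_1z_1-y_1\tilde Z,\ \ x_2y_1\tilde Z-\tilde Xz_1,\ \ \tilde Y\tilde Z).\tag{10}$$

The relations $UV=YX$ and $\tilde W\tilde V=\tilde Y\tilde Z$ show that $u,w\in\mathcal Y$, and they give the first and third equations of (3). Computing $\mathrm P_{22}-\mathrm P_{21}\mathrm P_{11}^{-1}\mathrm P_{12}$ in two ways gives $\tilde U^{-1}W=Z\tilde X^{-1}$, which is the second. Conjugating (8) by $\operatorname{diag}(g_1,g_2,g_3)$ proves the required symmetry.

Finally, both sides of the tetrahedron equation refactorise the $4\times4$ product $\mathrm N_{34}\mathrm N_{24}\mathrm N_{14}\mathrm N_{23}\mathrm N_{13}\mathrm N_{12}$ in the form

$$\mathrm M=\mathrm N_{12}\mathrm N_{13}\mathrm N_{23}\mathrm N_{14}\mathrm N_{24}\mathrm N_{34}.$$

Here we use (8) and the commutativity of factors with disjoint indices. It remains to see that such a factorisation is unique.

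Let $(p_i,q_i)$ be the argument of $\mathrm N_{i4}$, and put $m_i=1+q_ip_i\in G$. The last row of $\mathrm M$ is $(q_1,q_2,q_3,1)$. The last column of $\mathrm M^{-1}$ begins with $-p_1,\,-p_2m_1,\,-p_3m_2m_1$. So $\mathrm M$ determines the last three factors. The same argument then determines $\mathrm N_{13}$ and $\mathrm N_{23}$, and hence $\mathrm N_{12}$. ∎

### 4.2 Parametric $n$-simplex maps and their Lax representation

Define a matrix $\mathrm K(\mathbf x;\alpha)$ whose rows and columns are labelled by ordered pairs $(j,k)$ of distinct elements of $J$. For each $j<k$, place

$$\begin{pmatrix}d^{jk}(\mathbf x)&0\\0&d^{kj}(\mathbf x)\end{pmatrix}\mathrm N\big(\mathbf x^{\{j,k\}}\big)\tag{11}$$

in rows and columns $(j,k),(k,j)$. All other entries are zero. Grouping the labels by their first index makes $\mathrm K$ an $(n-1)\times(n-1)$ matrix with blocks of size $n-2$.

**Theorem 4.2.** For any ring $\mathcal A$ and any solution $\beta$ of (4), formulas (6) and (9) define a parametric $n$-simplex map $S$. For $\mathbf x,\mathbf u\in\mathcal X^n$, equation (2) with the matrix $\mathrm K$ holds if and only if $\mathbf u=S(\mathbf x)$.

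*Proof.* The first statement follows from Theorem 3.4 and Lemma 4.1.

The basis vectors in (2) have labels $(\{i,j\},k)$. For $i<j<k$, the three vectors $(\{i,j\},k)$, $(\{i,k\},j)$, $(\{j,k\},i)$ span an invariant summand. On it, (2) becomes

$$\mathrm D_u\mathrm N_{12}(u)\,\mathrm D_v\mathrm N_{13}(v)\,\mathrm D_w\mathrm N_{23}(w)=\mathrm D_z\mathrm N_{23}(z)\,\mathrm D_y\mathrm N_{13}(y)\,\mathrm D_x\mathrm N_{12}(x),$$

where the diagonal matrices carry the weights in (11). Move all diagonal matrices to the left. On the right-hand side this replaces $(x,y,z)$ by

$$\Big(x,\ \ y\cdot\big(d^{jk}(\mathbf x_i),1\big),\ \ z\cdot\big(d^{kj}(\mathbf x_i),d^{ki}(\mathbf x_j)\big)\Big),$$

which is the corresponding layer of $F_+\mathbf x$. On the left-hand side it replaces $(u,v,w)$ by the layer of $F_-\mathbf u$. The equation takes the form $\mathrm D'\mathrm P'=\mathrm D\mathrm P$, where $\mathrm D'=\mathrm D_u\mathrm D_v\mathrm D_w$, $\mathrm D=\mathrm D_z\mathrm D_y\mathrm D_x$, and $\mathrm P',\mathrm P$ are the two sides of (8) for these layers.

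If $\mathbf u=S(\mathbf x)$, then $\mathrm P'=\mathrm P$ by (6), and $\mathrm D'=\mathrm D$ by Lemma 3.3.

Conversely, each side of (8) identically satisfies

$$\mathrm P_{33}=1,\qquad \mathrm P_{22}-\mathrm P_{23}\mathrm P_{33}^{-1}\mathrm P_{32}=1,\qquad(\mathrm P^{-1})_{11}=1.$$

For $\mathrm D\mathrm P$ these three expressions equal $\mathrm D_{33}$, $\mathrm D_{22}$ and $\mathrm D_{11}^{-1}$. Thus $\mathrm D'\mathrm P'=\mathrm D\mathrm P$ forces $\mathrm D'=\mathrm D$ and $\mathrm P'=\mathrm P$. Lemma 4.1 now gives $F_-\mathbf u=\mathbf TF_+\mathbf x$. ∎

**Remark 4.3.** The operator (5) requires no commutativity. The theorem therefore applies to division rings and to rings of supermatrices with Grassmann entries. In contrast to the correspondences in [7], no free variables remain to be fixed.

## 5 Birational $n$-simplex maps without factors

### 5.1 A determinantal family

Let $\mathcal A=\operatorname{Mat}_r(\mathbb C)$, so that $\dim\mathcal X=r^2(n-1)(n-2)$. Let $\Theta$ be an integer matrix of size $n-2$ with zero diagonal, and put

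$$\beta(g)_s=\prod_t(\det g_t)^{\Theta_{st}}\cdot 1 .$$

This is a homomorphism into the centre of $\Gamma$. Denote the resulting parametric $n$-simplex map by $S_\Theta$. Its weights are scalars, and all the actions preserve them. When all off-diagonal entries of $\Theta$ equal $\theta$, we write $S_\theta$.

For example, let $n=4$ and $r=1$. Write $(p_m,q_m)$, $m=1,2,3$, for the components indexed by $\{1,2\},\{1,3\},\{2,3\}$, and put $c_m=1+p_mq_m$. The Lax matrix of $S_\theta$ is

$$\mathrm K=\mathrm D\left(\begin{array}{cc|cc|cc}c_1&0&p_1&0&0&0\\0&c_2&0&0&p_2&0\\\hline q_1&0&1&0&0&0\\0&0&0&c_3&0&p_3\\\hline0&q_2&0&0&1&0\\0&0&0&q_3&0&1\end{array}\right),\tag{12}$$

where

$$\mathrm D=\operatorname{diag}\big(\alpha^{12}c_2^\theta,\ \alpha^{13}c_1^\theta,\ \alpha^{21}c_3^\theta,\ \alpha^{23}c_1^{-\theta},\ \alpha^{31}c_3^{-\theta},\ \alpha^{32}c_2^{-\theta}\big).$$

**Proposition 5.1.** For every $\theta$, the parametric NLS type map of [7, Section 4.4] is a restriction of this 4-simplex map. Its conserved coordinates $x_3,y_3,z_3,t_3$ appear here as parameters.

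*Proof.* Impose $p_2=q_2=p_3=q_3=0$ on all four arguments. What remains is the layer $\{1,2,3\}$ and the last component of the layer $\{1,2,4\}$. The condition is preserved, since $T(0,0,z)=(0,0,z)$.

Rows and columns $1,3,5$ of (12) now form a direct summand. Substitute $\alpha^{12}=\kappa/x_3$, $\alpha^{21}=1$, $\alpha^{31}=x_3$, $p_1=x_1x_3/\kappa$ and $q_1=x_2$. The summand becomes

$$\begin{pmatrix}x_1x_2+\kappa/x_3&x_1&0\\x_2&1&0\\0&0&x_3\end{pmatrix},$$

which is the Lax matrix of [7] with parameter $\kappa$. With $x_3,y_3,z_3,t_3$ held fixed, its local tetrahedron equation has a unique solution. Indeed, the first three outputs are determined as in Theorem 4.2, and the fourth by a diagonal conjugation. Both maps solve this equation, so they coincide. ∎

### 5.2 Birationality and invariants

We first record a freedom in (6). For a pair $i<j$, put $a=d^j(\mathbf x_i)$ and $b=d^i(\mathbf x_j)$. Let $a',b'$ be the same weights for $\mathbf u=S_\Theta(\mathbf x)$, so that $a'b'=ab$. In the relation $\mathbf TF_+\mathbf x=F_-\mathbf u$, this pair contributes the following actions on $(\mathbf x_i,\mathbf x_j;\mathbf u_i,\mathbf u_j)$:

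$$(1,\ a;\ b',\ 1).\tag{13}$$

By Proposition 3.2(a) we may multiply all four by $a^{-1}$. Thus, independently for each pair, we may replace (13) by

$$(a^{-1},\ 1;\ b/a',\ a^{-1}).\tag{14}$$

**Theorem 5.2.**

1. For every $I\subset[n]$, the variables $\mathbf u_i$ ($i\in I$) and $\mathbf x_i$ ($i\notin I$) determine the other $n$ variables rationally. In particular, $S_\Theta$ is birational and has the higher quadrirationality property considered in [7].
2. For $r=1$, the map $S_\Theta$ has $3\binom n3=\frac12\dim\mathcal X^n$ functionally independent rational invariants.

*Proof.* Regarding 1, consider $T$ first. System (9) implies

$$Yx_1=u_1+y_1w_2,\qquad Wx_2=u_2-w_1y_2,\qquad \tilde Uz_1=w_1+u_2y_1,\qquad z_2=w_2-y_2x_1 .$$

So $(u,y,w)$ determines all variables. From $(u,y,z)$, system (9) successively gives $x_1,w_2,v_1,w_1$. From $(x,y,w)$ it gives $z_2,u_1,v_2,u_2$. Both cases therefore reduce to the first, and the case $(x,y,z)$ is $T$ itself. The four cases in which $v$ is given follow by transposing (8), because $\mathrm N(x_1,x_2)^{\mathsf t}=\mathrm N(x_2^{\mathsf t},x_1^{\mathsf t})$.

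For $S_\Theta$, use (14) for the pairs $i<j$ with $i\in I$, $j\notin I$, and use (13) for all other pairs. Every element acting on a given variable is then a function of the given variables. The statement for $T$ determines the remaining variables up to the actions. This determines their weights, so the actions can be undone.

Regarding 2, each layer has the invariants $XY$ and $YZ$ by (3). Let $\mathrm A,\mathrm B,\mathrm C$ be the matrices (11) of its three components. Put $f(\mathrm P)=\mathrm P_{22}-\mathrm P_{11}\mathrm P_{33}+\mathrm P_{13}\mathrm P_{31}$. Embed $\mathrm A,\mathrm B,\mathrm C$ in positions $12,13,23$, and multiply them in either of the two orders in (8). In both cases $f$ takes the value

$$\mathrm A_{22}\mathrm C_{11}-\mathrm A_{11}\mathrm C_{22}\det\mathrm B+\mathrm A_{12}\mathrm B_{21}\mathrm C_{12}+\mathrm A_{21}\mathrm B_{12}\mathrm C_{21},\tag{15}$$

where subscripts denote entries. By Theorem 4.2, (15) is an invariant.

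The products $XY$, $YZ$ of all layers are independent. The scaling $(x_1,x_2)\mapsto(\mu x_1,x_2/\mu)$ in one layer changes (15) for that layer and preserves all the other invariants listed. Hence all $3\binom n3$ invariants are independent. ∎

### 5.3 Simplicity

In each layer introduce the coordinates

$$\xi=(x_1,\ x_2X^{-1}),\qquad\eta=y,\qquad\zeta=(Z^{-1}z_1,\ z_2).$$

This change is birational, since $X^{-1}=1-\xi_1\xi_2$ and $Z^{-1}=1-\zeta_1\zeta_2$. In these coordinates $T$ is

$$\begin{aligned}\xi_1'&=\xi_1-\eta_1\zeta_2,&\qquad\xi_2'&=Z(\xi_2+\zeta_1\eta_2)Y^{-1},\\ \eta_1'&=(\eta_1-\xi_1\zeta_1)\tilde Z,&\eta_2'&=(\eta_2+\zeta_2\xi_2)X,\\ \zeta_1'&=\tilde X(\zeta_1-\xi_2\eta_1)\tilde Y^{-1},&\zeta_2'&=\zeta_2+\eta_2\xi_1 .\end{aligned}\tag{16}$$

Here $\xi_2'=\mathrm P_{21}\mathrm P_{11}^{-1}$ in the notation of Lemma 4.1, and $\zeta_1'=w_1\tilde W^{-1}$ is read off from (10). The other four formulas follow from (9).

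**Lemma 5.3 (normal form).** After a birational change of each argument separately, $S_\Theta$ has the following form. Each matrix coordinate $c$ of $\mathbf x_i$ in the layer $\{i,j,k\}$ is sent to its image under (16), multiplied by the scalar

$$\lambda_c=d^{ik}(\mathbf x_j)^{\pm1}\,d^{ij}(\mathbf x_k)^{\pm1}.\tag{17}$$

The signs depend only on the coordinate, and $i,j,k$ need not be in increasing order.

*Proof.* Let $\varphi_i$ apply to $\mathbf x_i$ the $j$-th action of $d^j(\mathbf x_i)^{-1}$, for all $j>i$. It preserves the weights and is therefore birational. Put $\varphi=\varphi_1\times\dots\times\varphi_n$.

Use (14) for every pair. It shows that $\varphi(\mathbf u)$ is obtained from $\mathbf T(\varphi(\mathbf x))$ by acting, for each $i<j$, with $b^{-1}$ on the $i$-th argument and with $a$ on the $j$-th. These actions are scalar rescalings, and they remain so in the coordinates $\xi,\eta,\zeta$. This gives (17). ∎

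In particular, every output depends on every input. All parameters occur in the eigenvalues $\lambda_c(0)$ of the differential at the fixed point $0$, and $S_\Theta$ is noninvolutive for generic parameters.

Define a directed graph $\mathcal G_\Theta$ whose vertices are the layers. Draw an arrow $\{i,j,l\}\to\{i,j,k\}$ if $\Theta_{st}\ne0$, where $s$ and $t$ are the positions of $k$ and $l$ in $[n]\setminus\{i,j\}$. In that case (17) contains $\det\chi^{il}(\mathbf x_j)$ to the power $\pm\Theta_{st}$, and the component $\mathbf x_j^{\{i,l\}}$ enters that output coordinate in no other way. Therefore, in the normal form and for distinct layers $\sigma,\tau$,

$$\text{the outputs in }\tau\text{ depend on the inputs in }\sigma\iff\sigma\to\tau.\tag{18}$$

**Theorem 5.4.** Let $n\ge4$ and $r\ge1$, and let the parameters be arbitrary. The map $S_\Theta$ is simple if and only if $\mathcal G_\Theta$ is strongly connected. In particular, $S_\theta$ is simple for every $\theta\ne0$.

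*Proof.* We work in the normal form. If $\mathcal G_\Theta$ is not strongly connected, there is a proper nonempty set of layers with no outgoing arrow. By (18), forgetting these layers gives a factor of intermediate dimension.

Now suppose that $\mathcal G_\Theta$ is strongly connected, and take any factor. Put $\mathcal D_i=\ker d\pi_i$ and $\mathcal D_i'=\ker d\pi_i'$, and let $\mathcal D,\mathcal D'$ be their direct sums. The map $s$ is dominant between varieties of equal dimension, so its differential is generically invertible. Hence

$$dS_\Theta(\mathcal D)=\mathcal D'\tag{19}$$

at generic points.

**Step I: the distributions are constant.** Fix the arguments other than $\mathbf x_i$, and denote them collectively by $\mathbf y$. By (16) and (17), the map $g_{\mathbf y}:\mathbf x_i\mapsto\mathbf u_i$ is affine and invertible. Its linear part depends only on the charges of $\mathbf y$.

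Equation (19) gives $dg_{\mathbf y}\mathcal D_i\subset\mathcal D_i'$ for each $i$. Since $\mathcal D$ and $\mathcal D'$ have equal rank, all these inclusions are equalities:

$$dg_{\mathbf y}\,\mathcal D_i(\mathbf x_i)=\mathcal D_i'\big(g_{\mathbf y}(\mathbf x_i)\big).$$

This is an identity between rational maps to a Grassmannian. It therefore holds for every $\mathbf y\in\mathcal X^{n-1}$ and generic $\mathbf x_i$. So $\mathcal D_i$ is invariant under $g_0^{-1}g_{\mathbf y}$.

Let $c$ be a matrix coordinate of $\mathbf x_i$, and let $c\pm ee'$ be the expression in its formula (16). Choose $\mathbf y$ with $e$ arbitrary, $e'=1$ and all other coordinates zero. Since $e$ and $e'$ belong to different arguments, all charges of $\mathbf y$ equal $1$. Thus $g_0^{-1}g_{\mathbf y}$ is the translation $c\mapsto c\pm e$.

It follows that $\mathcal D_i$ is invariant under all translations, so it is a constant subspace. Moreover $\mathcal D'=\Lambda\mathcal D$, where $\Lambda$ multiplies each coordinate $c$ by $\lambda_c(0)$.

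**Step II: $\mathcal D$ is a sum of layers.** All charges are $1+O(|\mathbf x|^2)$, so

$$\Lambda^{-1}S_\Theta(\mathbf x)=\mathbf x+Q(\mathbf x)+O(|\mathbf x|^3),$$

where $Q$ consists of the products $\pm ee'$ in (16). Expanding (19) at $0$ gives $dQ(\mathbf b)\,\mathbf a\in\mathcal D$ for all $\mathbf a\in\mathcal D$ and all $\mathbf b$.

In a given layer consider the cycle

$$\xi_1\to\eta_1\to\zeta_1\to\xi_2\to\eta_2\to\zeta_2\to\xi_1 .$$

Each coordinate is a factor in the quadratic term of the next one, alternately the left and the right factor. Each coordinate occurs in exactly two quadratic terms, and its two partners belong to different arguments.

Suppose $\mathbf a\in\mathcal D_i$ has a nonzero value $m$ at a coordinate $c$ of this layer. Let $\mathbf b$ have an arbitrary value $m'$ at the partner of $c$ in the next quadratic term, and be zero elsewhere. Then $dQ(\mathbf b)\mathbf a$ is supported at the next coordinate of the cycle, with value $\pm mm'$ or $\pm m'm$.

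After two steps we obtain all products $m''mm'$, and these span $\operatorname{Mat}_r(\mathbb C)$. Continuing around the cycle shows that $\mathcal D$ contains the entire layer. Hence $\mathcal D$ is the sum of the layers in some set $\Sigma$, and $\mathcal D'=\Lambda\mathcal D=\mathcal D$.

**Step III: conclusion.** By (19), the outputs outside $\Sigma$ do not depend on the inputs in $\Sigma$. By (18), no arrow leaves $\Sigma$. So $\Sigma$ is empty or contains all layers, and the factor has dimension $n\dim\mathcal X$ or $0$.

For $S_\theta$ with $\theta\ne0$, any two layers sharing two indices are joined in both directions, so the graph is strongly connected. ∎

**Corollary 5.5.** Let $n\ge4$ and $r=1$. The simple maps $S_\theta$, $\theta=1,2,\dots$, represent infinitely many equivalence classes. None is equivalent to an affine map on a product of commutative algebraic groups. In particular, none is equivalent to a linear or monomial map.

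*Proof.* Use the normal form. Let $H_i$ be the group generated by the maps $g_{\mathbf y}^{-1}g_{\mathbf y'}$, with $\mathbf y,\mathbf y'$ in a dense open set. These are affine maps with diagonal linear part. They form the image of an irreducible variety and include the identity, so $H_i$ is Zariski closed [20, Proposition 2.2]. Thus $H_i$ does not depend on the open set, and by Step I it contains all translations.

By (17), the multiplier of every coordinate is a nonconstant function of $\mathbf y$. Hence $[H_i,H_i]$ is exactly the group of translations.

An equivalence conjugates $H_i$, by $\pi_i$, to the corresponding group of the other map. For an affine map on commutative groups, that group consists of translations and is abelian. This proves the second assertion.

For an equivalence between two maps of our family, $\pi_i$ normalises the group of translations. Its differential is then translation invariant, so $\pi_i$ is affine. Since the maps $g_{\mathbf y}$ are affine, $\pi_i'$ is affine too. Equivalent normal forms therefore have equal degree.

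By (17), a coordinate of the normal form of $S_\theta$ contains an uncancelled quadratic polynomial to the power $\pm\theta$. Its degree is thus at least $2\theta$, so each class contains only finitely many of the $S_\theta$. ∎

## 6 Conclusions

We have shown that Rota–Baxter operators couple copies of a covariant tetrahedron map into parametric $n$-simplex maps. In the NLS case the maps exist over any ring and are equivalent to their Lax equations. The determinantal family contains simple, non-linearisable birational maps for every $n\ge4$. For $n=4$ it contains the parametric map of [7] as a restriction.

The following questions remain open.

1. Our maps are twists of layered maps, and the coupling acts through the gauge freedom of the layers. Theorem 5.4 excludes decoupling by changes of the individual arguments. It does not exclude nonlocal changes of variables on an $n$-dimensional lattice. It would be interesting to find nonlinear maps that resist those as well.
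2. Theorem 5.2 gives invariants numbering half the dimension when $r=1$. We have not constructed a compatible Poisson structure.
3. We proved simplicity only for the determinantal operators. One could ask which noncentral solutions of (4) give simple maps.
4. The simple 4-simplex maps generated by (12) have six components per argument. We do not know the least possible number for a simple non-linearisable birational 4-simplex map.
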